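\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mI}{\mathbb{I}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\de}{\underline{\delta}}
\newcommand{\VW}{\mathrm{VW}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\opp}{\mathrm{opp}}

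\begin{document}

\title[Nazarov--Wenzl algebras and triangular tensors]
{Nazarov--Wenzl algebras, parabolic Verma modules and triangular tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nazarov--Wenzl algebras, Brauer diagrams, parabolic Verma modules,
Schur--Weyl duality}

\begin{abstract}
We give a short elementary proof of the Isomorphism Theorem of Ehrig and
Stroppel, which identifies a cyclotomic Nazarov--Wenzl algebra of level two
with an endomorphism algebra in parabolic category $\cO$ of type $\mathrm{D}$.
We show that an endomorphism is determined by one matrix coefficient for each
decorated Brauer diagram. Injectivity and surjectivity then follow together
from a single triangular matrix. The argument is the same for every complex
value of the parameter and uses no structure theory of category $\cO$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
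\tableofcontents

\section*{Introduction}

Arakawa and Suzuki \cite{AS} let the degenerate affine Hecke algebra act on the
tensor product of a module in type $\mathrm{A}$ with copies of the natural
representation. For suitable parabolic Verma modules this leads to the higher
level Schur--Weyl duality of Brundan and Kleshchev \cite{BK}. For orthogonal
Lie algebras the Hecke algebras give way to the algebras introduced by Nazarov
\cite{Nazarov} and to their cyclotomic quotients \cite{AMR}. The link between
these quotients and category $\cO$ is the Isomorphism Theorem of Ehrig and
Stroppel, \cite[Theorem B and Theorem 3.1]{ES}. The goal of this paper is a
simple proof of that theorem.

Let $\mg=\mathfrak{so}_{2n}$, with natural representation $V$ and maximal
parabolic subalgebra $\pp$ with Levi factor $\mathfrak{gl}_n$. Let $M^\pp(\de)$
be the parabolic Verma module of highest weight
$\de=\frac{\delta}{2}(\epsilon_1+\dots+\epsilon_n)$. Write
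$\VW_d(\alpha,\beta)$ for the level two Nazarov--Wenzl algebra with
$\alpha=\frac12(1-\delta)$ and $\beta=\frac12(\delta+2n-1)$, see
Definition~\ref{def:VW}.

\begin{introthm}[see Theorem~\ref{iso}]\label{thmA}
For $n\geq 2d$ and any $\delta\in\mC$, the natural action defines an
isomorphism of algebras
\[
\VW_d(\alpha,\beta)\;\cong\;\End_\mg(M^\pp(\de)\otimes V^{\otimes d})^{\opp}.
\]
\end{introthm}

In \cite{ES} this is stated for $\delta\in\mZ$. Injectivity is proved there by
inspecting leading terms, and surjectivity by computing the dimensions of both
sides. On the left, the parameters are shown to be admissible, so that the rank
theorem of \cite{AMR} applies. On the right, the count for $\delta\geq0$ uses
projectivity, Verma flags, BGG reciprocity, a bijection between Verma paths and
up-down bitableaux, and a sum of squares formula for the latter. Negative
$\delta$ is treated by Ringel duality. Rui and Song \cite[Theorem 5.4]{RS}
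obtained an isomorphism for higher levels and for types $\mathrm{B}$,
$\mathrm{C}$, $\mathrm{D}$ when the parabolic Verma module is simple, hence
tilting. Their version underlies the recent work on decomposition numbers, see
\cite[Theorem A]{GR}.

We need neither dimension count. Their place is taken by the following
statement.

\begin{introthm}[see Proposition~\ref{separation}]\label{thmB}
For $n\geq 2d$, a $\mg$-endomorphism of $M^\pp(\de)\otimes V^{\otimes d}$ is
determined by explicit matrix coefficients $c_D$, one for each Brauer diagram
$D$ with a chosen set of decorated arcs.
\end{introthm}

The reason is as follows. An endomorphism gives a linear map
$V^{\otimes 2d}\to M^\pp(\de)$ whose kernel is stable under $\pp$. Any square
matrix can be made triangular by adding a skew-symmetric one, and this provides
a small set of tensors generating $V^{\otimes 2d}$ over $\pp$. Comparing weights
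shows that only the tensors attached to partial matchings of $2d$ points can
have non-zero image. The monomials in such an image are perfect matchings of
the remaining points. The two matchings are the plain and the decorated arcs of
a diagram $D$.

On the usual spanning set of $\VW_d(\alpha,\beta)$ the $c_D$ form an invertible
triangular matrix, and Theorem~\ref{thmA} follows. The basis theorem for
$\VW_d(\alpha,\beta)$ comes out as a consequence.

The new step is Theorem~\ref{thmB}. The other steps are known in substance, and
we include short proofs so that nothing rests on \cite{ES}. The action is that
of \cite[Theorem A]{ES}, see also \cite{DRV}. The spanning set and the
filtration used to obtain it come from \cite[Section 4]{Nazarov} and
\cite[Proposition 2.15]{AMR}. The triangularity is a variant of the leading
term argument in \cite[Proposition 3.2]{ES}, with different test vectors.
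Putting generic vectors into normal form is the classical method of
cross-sections in invariant theory. A surjectivity proof which also starts from
a general linear subalgebra, there via walled Brauer algebras, is given for the
orthosymplectic Lie superalgebra in \cite{ESosp}. We take for granted only the
PBW theorem and the classical facts on Brauer algebras recalled in
Section~\ref{sec:diagrams}. The categorification theorems in the later sections
of \cite{ES} are separate results and are not discussed here.

\section{Basics}

\subsection{Lie theory}
Fix integers $n\geq2$, $d\geq1$ and $\delta\in\mC$. Put $N=2n$ and
$\mI=\{\pm1,\dots,\pm n\}$. Let $V$ have basis $(v_a)_{a\in\mI}$ and the
symmetric form with $\langle v_a,v_b\rangle=1$ if $a=-b$ and $0$ otherwise.
Let $V^+$ and $V^-$ be the spans of the $v_a$ with $a>0$ and $a<0$
respectively. The Lie algebra $\mg=\mathfrak{so}(V)$ is spanned by the
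operators
\[
v\wedge w:\;u\longmapsto\langle w,u\rangle v-\langle v,u\rangle w
\qquad(v,w\in V).
\]
We have $\mg=\uu^-\oplus\ml\oplus\uu$, where
\[
\uu^-=V^-\wedge V^-,\qquad \ml=V^+\wedge V^-\cong\mathfrak{gl}_n,\qquad
\uu=V^+\wedge V^+ ,
\]
and $\pp=\ml\oplus\uu$ is the stabiliser of $V^+$. Weights refer to the
diagonal Cartan subalgebra, with $v_{\pm i}$ of weight $\pm\epsilon_i$.

The weight $\de$ extends to the character
$\chi(X)=\frac\delta2\tr(X|_{V^+})$ of $\pp$. Explicitly,
\begin{equation}\label{chi}
\chi(v\wedge w)=\tfrac\delta2\langle v,w\rangle\qquad(v\in V^+,\ w\in V).
\end{equation}
We abbreviate $M=M^\pp(\de)=U(\mg)\otimes_{U(\pp)}\mC_\chi$ and $m=1\otimes1$.
For every $\mg$-module $W$, the subspace $m\otimes W$ generates $M\otimes W$,
because $Xz\otimes w=X(z\otimes w)-z\otimes Xw$.

The Lie algebra $\uu^-$ is abelian with basis $x_{ij}=v_{-i}\wedge v_{-j}$,
$1\leq i<j\leq n$, and $x_{ij}$ has weight $-\epsilon_i-\epsilon_j$. By the PBW
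theorem, $M$ is free on $m$ over the polynomial ring $R=\mC[x_{ij}]$. Let
$M_{\leq r}=\{pm\mid p\in R,\ \deg p\leq r\}$. This is the image of the $r$-th
term of the PBW filtration of $U(\mg)$, so it is stable under $\pp$.

Let $\Omega=\sum_\gamma X_\gamma\otimes X_\gamma^*$, where $(X_\gamma)$ and
$(X_\gamma^*)$ are dual bases of $\mg$ for the invariant form
$(X,Y)=\frac12\tr(XY)$. On a tensor product of two modules, $\Omega$ commutes
with $\mg$. Since $(v\wedge w,X)=\langle Xv,w\rangle$, we have
\begin{equation}\label{Omega}
\Omega(z\otimes v)=\sum_{a\in\mI}(v\wedge v_{-a})z\otimes v_a
\end{equation}
for $v\in V$ and $z$ in any $\mg$-module.

\subsection{Diagrammatics}\label{sec:diagrams}
A \emph{matching} is a set of pairwise disjoint two-element subsets of
$\{1,\dots,2d\}$, called \emph{arcs}. We write an arc as $(i,j)$ with $i<j$.
A \emph{Brauer diagram} is a matching with $d$ arcs, drawn with $1,\dots,d$ in
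the top row and $d+1,\dots,2d$ in the bottom row.

These diagrams form a basis of the Brauer algebra $\Br_d(N)$. The product $bb'$
is obtained by placing $b$ above $b'$ and replacing each closed loop by a
factor $N$. The algebra is generated by the simple transpositions $s_a$ and the
cup-cap diagrams $e_a$, $1\leq a<d$. Every diagram has the form
$\sigma e_1e_3\cdots e_{2l-1}\sigma'$ with $l\geq0$ and permutations
$\sigma,\sigma'$. By \cite{Brauer}, $\Br_d(N)$ acts from the right on
$V^{\otimes d}$ by the $\mg$-endomorphisms determined by
\begin{equation}\label{Braueraction}
\big\langle(u_1\otimes\dots\otimes u_d).b,\;
u_{d+1}\otimes\dots\otimes u_{2d}\big\rangle
=\prod_{(i,j)\in b}\langle u_i,u_j\rangle .
\end{equation}
Here the form on $V^{\otimes d}$ is the product of the forms on the factors.

\begin{definition}
A \emph{decorated diagram} is a pair $D=(\pi,\kappa)$ of matchings whose
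disjoint union is a Brauer diagram. The arcs of $\pi$ are \emph{plain}, those
of $\kappa$ are \emph{decorated}. The set $\cD$ of decorated diagrams has
$2^d(2d-1)!!$ elements.
\end{definition}

\section{Cyclotomic VW-algebras}

Put $\alpha=\frac12(1-\delta)$ and $\beta=\frac12(\delta+N-1)$. As in
\cite[Section 2]{ES}, the remaining parameters are
\begin{equation}\label{parameters}
w_0=N,\quad w_1=\tfrac12N(N-1),\quad
w_k=(\alpha+\beta)w_{k-1}-\alpha\beta w_{k-2}\quad(k\geq2).
\end{equation}

\begin{definition}\label{def:VW}
The algebra $\VW_d(\alpha,\beta)$ has generators $s_a,e_a$ for $1\leq a<d$ and
$y_1,\dots,y_d$, with the following relations.
\begin{enumerate}[(R1)]
\item The $s_a$ and $e_a$ satisfy the relations of $\Br_d(N)$.
\item The $y_j$ commute with each other, and $y_j$ commutes with $s_a$ and
$e_a$ if $j\neq a,a+1$.
\item $s_ay_a-y_{a+1}s_a=e_a-1=y_as_a-s_ay_{a+1}$.
\item $e_a(y_a+y_{a+1})=0=(y_a+y_{a+1})e_a$.
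\item $e_1y_1^ke_1=w_ke_1$ for $k\geq0$.
\item $(y_1-\alpha)(y_1-\beta)=0$.
\end{enumerate}
\end{definition}

In \cite{ES}, (R1) is written out as the standard presentation of the Brauer
algebra, for which see \cite[Proposition 2.7]{AMR}.

\subsection{The action}
Number the factors of $M\otimes V^{\otimes d}$ by $0,1,\dots,d$, and let
$\Omega_{ij}$ denote $\Omega$ acting on the factors $i$ and $j$. The following
is verified in the Appendix.

\begin{theorem}\label{action}
There is an algebra homomorphism
\[
\Psi:\;\VW_d(\alpha,\beta)\longrightarrow
\End_\mg(M\otimes V^{\otimes d})^{\opp}
\]
under which $s_a$ and $e_a$ act on $V^{\otimes d}$ by \eqref{Braueraction}, and
$y_j$ acts as $\sum_{0\leq i<j}\Omega_{ij}+\frac{N-1}{2}$.
\end{theorem}

\subsection{A spanning set}
To \emph{put a dot} at the vertex $i$ of a Brauer diagram means to multiply by
$y_i$ from the left if $i\leq d$, and by $y_{i-d}$ from the right if $i>d$. For
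$D=(\pi,\kappa)\in\cD$, let $b_D\in\VW_d(\alpha,\beta)$ be the diagram
$\pi\cup\kappa$ with one dot at the smaller endpoint of each arc of $\kappa$.

\begin{prop}\label{spanning}
The elements $b_D$, $D\in\cD$, span $\VW_d(\alpha,\beta)$.
\end{prop}

\begin{proof}
Filter the algebra by $\deg y_j=1$ and $\deg s_a=\deg e_a=0$. It suffices to
prove the claim in the associated graded algebra $G$. By (R2) and (R3),
conjugation by a permutation in $G$ permutes the $y_j$ accordingly. By (R6) we
have $y_1^2=0$, hence $y_j^2=0$ for all $j$. By (R5) we have $e_1y_1e_1=0$.
Moreover:
\begin{itemize}
\item[$(*)$] In $G$, a dot on a Brauer diagram can be moved to the other end of
its arc, up to a sign.
\end{itemize}
For $e_1e_3\cdots e_{2l-1}$ this follows from (R2) and (R4), and multiplying by
permutations only relabels the vertices.

Let $Y\subseteq G$ be the subalgebra generated by the $y_j$, and let $B$ be the
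span of the Brauer diagrams. We claim that $G=YBY$. The space $YBY$ contains
$1$ and is stable under left multiplication by the $y_j$ and by permutations.
Since each $e_a$ is conjugate to $e_1$ under a permutation, it remains to
multiply by $e_1$. As $e_1Y\subseteq Ye_1+Ye_1y_1$ by (R2), (R4) and $y_1^2=0$,
we only need $e_1y_1b\in YBY$ for every Brauer diagram $b$.

If $b$ joins the top vertices $1$ and $2$, then $b=N^{-1}e_1b$, and so
$e_1y_1b=0$. Otherwise $(*)$ gives either $y_1b=\pm y_jb$ with $j>2$, or
$y_1b=\pm by_j$ for some $j$. Then $e_1y_1b$ equals $\pm y_je_1b$ or
$\pm e_1by_j$. This proves the claim.

Thus $G$ is spanned by Brauer diagrams with dots at their vertices. By $(*)$ we
may move all dots to the smaller endpoints of the arcs, and two dots at the
same vertex give zero.
\end{proof}

\section{Isomorphism theorem and triangular tensors}

\subsection{The Isomorphism Theorem}
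From now on assume $n\geq2d$. For $f\in\End_\mg(M\otimes V^{\otimes d})$
consider the $\mg$-homomorphism
\[
M\otimes V^{\otimes d}\otimes V^{\otimes d}
\xrightarrow{\;f\otimes1\;}M\otimes V^{\otimes d}\otimes V^{\otimes d}
\xrightarrow{\;1\otimes\langle-,-\rangle\;}M .
\]
For $t\in V^{\otimes2d}$ let $\hat f(t)\in M$ be the image of $m\otimes t$.
Since $Xm=\chi(X)m$ for $X\in\pp$,
\begin{equation}\label{equivariance}
\hat f(Xt)=(X-\chi(X))\hat f(t)\qquad(X\in\pp).
\end{equation}
The map $\hat f$ determines $f$, because the form is non-degenerate and
$m\otimes V^{\otimes d}$ generates $M\otimes V^{\otimes d}$.

\begin{definition}\label{def:coefficients}
For matchings $\pi$ and $\kappa$ put
$x_\kappa=\prod_{(i,j)\in\kappa}x_{ij}$ and
\[
t_\pi=v_{a_1}\otimes\dots\otimes v_{a_{2d}},\qquad\text{where}\quad
a_j=\begin{cases}
\phantom{-}i&\text{if $(i,j)\in\pi$ for some $i<j$,}\\
-j&\text{otherwise.}
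\end{cases}
\]
For $D=(\pi,\kappa)\in\cD$, let $c_D(f)\in\mC$ be the coefficient of
$x_\kappa m$ in $\hat f(t_\pi)$, taken in the monomial basis of $M$.
\end{definition}

\begin{ex}
If $d=3$, $\pi=\{(1,5)\}$ and $\kappa=\{(2,3),(4,6)\}$, then $c_D(f)$ is the
coefficient of $x_{23}x_{46}m$ in
$\hat f(v_{-1}\otimes v_{-2}\otimes v_{-3}\otimes v_{-4}\otimes v_1\otimes
v_{-6})$.
\end{ex}

\begin{theorem}[The Isomorphism Theorem]\label{iso}
Let $n\geq2d$ and $\delta\in\mC$. Then $\Psi$ is an isomorphism of algebras.
Moreover, the $b_D$ form a basis of $\VW_d(\alpha,\beta)$, so both algebras
have dimension $2^d(2d-1)!!$.
\end{theorem}

\begin{proof}
Consider the linear maps
\[
\mC^{\cD}\xrightarrow{\;D\mapsto b_D\;}\VW_d(\alpha,\beta)
\xrightarrow{\;\Psi\;}\End_\mg(M\otimes V^{\otimes d})
\xrightarrow{\;(c_D)_{D\in\cD}\;}\mC^{\cD}.
\]
The first is surjective by Proposition~\ref{spanning}. The last is injective by
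Proposition~\ref{separation} below. Order $\cD$ by the number of decorated
arcs, breaking ties arbitrarily. By Proposition~\ref{triangularity} below, the
matrix of the composite is triangular with diagonal entries $\pm1$. So the
composite is bijective. Hence the first and the last map are bijective, and
therefore so is $\Psi$.
\end{proof}

\subsection{Triangular tensors and matchings}
Let $k\leq n$. We call a basis vector $v_{a_1}\otimes\dots\otimes v_{a_k}$ of
$V^{\otimes k}$ \emph{triangular} if $a_j\in\{-j\}\cup\{1,\dots,j\}$ for all
$j$.

\begin{lemma}\label{generation}
For $k\leq n$, the triangular tensors generate $V^{\otimes k}$ as a
$\pp$-module.
\end{lemma}

\begin{proof}
Let $K$ be the submodule they generate. It is stable under the group $P$
generated by $\exp(\pp)$. This group contains $\mathrm{GL}(V^-)$, acting dually
on $V^+$. It also contains $\exp(\uu)$, which consists of the maps
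\[
v_j\longmapsto v_j,\qquad
v_{-j}\longmapsto v_{-j}+\sum_{i=1}^nz_{ij}v_i\qquad(1\leq j\leq n)
\]
for all skew-symmetric matrices $(z_{ij})$.

Let $u_1,\dots,u_k\in V$ be linearly independent modulo $V^+$. An element of
$\mathrm{GL}(V^-)$ takes them to vectors of the form
$v_{-j}+\sum_{i=1}^nq_{ij}v_i$, $1\leq j\leq k$. Now apply an element of
$\exp(\uu)$ with $z_{ij}=-q_{ij}$ whenever $j\leq k$ and $i>j$. Afterwards the
$j$-th vector lies in the span of $v_{-j},v_1,\dots,v_j$. So a $P$-translate of
$u_1\otimes\dots\otimes u_k$ is a linear combination of triangular tensors, and
$u_1\otimes\dots\otimes u_k\in K$.

Since $k\leq n$, such tuples are dense in $V^k$. Hence $K$ contains all pure
tensors.
\end{proof}

\begin{prop}\label{separation}
Let $f\in\End_\mg(M\otimes V^{\otimes d})$. If $c_D(f)=0$ for all $D\in\cD$,
then $f=0$.
\end{prop}

\begin{proof}
Suppose $f\neq0$. By \eqref{equivariance}, the kernel of $\hat f$ is a proper
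$\pp$-submodule of $V^{\otimes2d}$. By Lemma~\ref{generation} there is a
triangular tensor $t=v_{a_1}\otimes\dots\otimes v_{a_{2d}}$ with
$\hat f(t)=pm$ and $0\neq p\in R$. Again by \eqref{equivariance}, $p$ has the
same weight as $t$.

Every weight of $R$ has non-positive coordinates, and $v_{-i}$ can occur in $t$
only in position $i$. Hence, if $a_j=i>0$, then $a_i=-i$, and $j$ is the only
position occupied by $v_i$. In particular $i\neq j$, so $i<j$. The pairs
$(a_j,j)$ with $a_j>0$ therefore form a matching $\pi$, and $t=t_\pi$.

The weight of $t_\pi$ is $-\sum_{i\in S}\epsilon_i$, where
$S\subseteq\{1,\dots,2d\}$ is the set of vertices not covered by $\pi$. In a
monomial of this weight, each element of $S$ occurs exactly once as an index,
and no other index occurs. So the monomial is $x_\kappa$ with
$(\pi,\kappa)\in\cD$. Thus $p=\sum_\kappa c_{(\pi,\kappa)}(f)\,x_\kappa$, and
one of these coefficients is non-zero.
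\end{proof}

\subsection{Leading terms}

\begin{prop}\label{triangularity}
Let $D=(\pi,\kappa)$ and $D'=(\pi',\kappa')$ be decorated diagrams with
$|\kappa'|\geq|\kappa|$. Then $c_{D'}(\Psi(b_D))$ equals $\pm1$ if $D'=D$, and
$0$ otherwise.
\end{prop}

\begin{proof}
Let $x(v,w)\in\uu^-\subset R$ be the component of $v\wedge w$ in
$\mg=\uu^-\oplus\pp$. Extend the form $R$-bilinearly to $R\otimes V$, and define
an $R$-linear operator $\xi$ on $R\otimes V$ by
\[
\xi v=\sum_{a\in\mI}x(v,v_{-a})\otimes v_a,\qquad\text{so that}\qquad
\langle\xi v,w\rangle=x(v,w)=-\langle v,\xi w\rangle .
\]
The only summand of $\Psi(y_j)$ which involves $M$ is $\Omega_{0j}$, and $\pp$
preserves each $M_{\leq r}$. By \eqref{Omega}, $\Psi(y_j)$ therefore raises the
filtration degree by at most one, and the induced map of degree one on the
associated graded space $R\otimes V^{\otimes d}$ is $\xi$ acting in the $j$-th
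copy of $V$.

In top degree, a dot at the vertex $i$ thus replaces $u_i$ in
\eqref{Braueraction} by $\xi u_i$ if $i\leq d$, and by $-\xi u_i$ if $i>d$. For
$f=\Psi(b_D)$ we obtain
\begin{equation}\label{leading}
\hat f(u_1\otimes\dots\otimes u_{2d})\equiv
\pm\prod_{(i,j)\in\pi}\langle u_i,u_j\rangle
\prod_{(i,j)\in\kappa}x(u_i,u_j)\;m
\end{equation}
modulo $M_{\leq|\kappa|-1}$. As $|\kappa'|\geq|\kappa|$, the omitted terms do
not contribute to $c_{D'}(f)$.

Now let $u_1,\dots,u_{2d}$ be the factors of $t_{\pi'}$, and let $i<j$. Then
$\langle u_i,u_j\rangle$ is $1$ if $(i,j)\in\pi'$, and $0$ otherwise. Also,
$x(u_i,u_j)$ is $x_{ij}$ if $u_i,u_j\in V^-$, and $0$ otherwise. So
$x_{\kappa'}m$ can occur on the right of \eqref{leading} only if
$\kappa=\kappa'$ and $\pi\subseteq\pi'$, which forces $D=D'$. For $D=D'$ the
right hand side is $\pm x_\kappa m$.
\end{proof}

\section{Appendix}

\subsection{Proof of Theorem~\ref{action}}
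The operators in the statement commute with $\mg$. We denote them by $s_a$,
$e_a$, $y_j$. The relations are invariant under reversing products, so we may
check them for ordinary composition. Relation (R1) holds by
Section~\ref{sec:diagrams}. Taking $z\in V$ in \eqref{Omega} gives
$\Omega_{a,a+1}=s_a-e_a$.

\smallskip
\emph{Relation} (R2). Up to an additive constant, $y_j$ is $\Omega$ acting on
$(M\otimes V^{\otimes(j-1)})\otimes V$. So it commutes with all
$\mg$-endomorphisms of $M\otimes V^{\otimes(j-1)}$, and with all operators on
the factors $j+1,\dots,d$.

\smallskip
\emph{Relation} (R3). We have
$y_{a+1}=s_ay_as_a+\Omega_{a,a+1}=s_ay_as_a+s_a-e_a$. Now multiply by $s_a$ on
either side.

\smallskip
\emph{Relation} (R4). We have
\[
y_a+y_{a+1}=\sum_{0\leq i<a}(\Omega_{ia}+\Omega_{i,a+1})+(s_a-e_a+N-1).
\]
In $\Omega_{ia}+\Omega_{i,a+1}$ the elements $X_\gamma^*$ act diagonally on the
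factors $a$ and $a+1$, where $e_a$ factors through the trivial module. So $e_a$
annihilates these terms from both sides. It also annihilates the last bracket,
since $e_as_a=s_ae_a=e_a$ and $e_a^2=Ne_a$.

\smallskip
\emph{Relation} (R6). We may take $d=1$. For $v\in V^+$, formulas \eqref{chi}
and \eqref{Omega} give $\Omega(m\otimes v)=\frac\delta2\,m\otimes v$. So
$y_1-\beta$ vanishes on the submodule $M'$ generated by $m\otimes V^+$. For
$v=v_{-j}$ with $j>0$ they give, modulo $M'$,
\begin{align*}
\Omega(m\otimes v)
&=-\tfrac\delta2\,m\otimes v+\sum_{i=1}^n(v\wedge v_{-i})m\otimes v_i\\
&\equiv-\tfrac\delta2\,m\otimes v-\sum_{i=1}^nm\otimes(v\wedge v_{-i})v_i
=-\big(\tfrac\delta2+n-1\big)\,m\otimes v .
\end{align*}
Since $\frac{N-1}2-(\frac\delta2+n-1)=\alpha$, the operator $y_1-\alpha$ maps
$m\otimes V$, and hence all of $M\otimes V$, into $M'$. Thus
$(y_1-\beta)(y_1-\alpha)=0$.

\smallskip
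\emph{Relation} (R5). For $k=0$ this is $e_1^2=Ne_1$. For $k=1$ it follows from
$e_1\Omega_{01}e_1=0$, which holds because every $X_\gamma^*$ has trace zero on
$V$. For $k\geq2$ it follows by induction from (R6) and \eqref{parameters}.
\qed

\begin{thebibliography}{99}

\bibitem{AS}
T.~Arakawa and T.~Suzuki.
\newblock Duality between $\mathfrak{sl}_n(\mathbb{C})$ and the degenerate
affine Hecke algebra.
\newblock {\em J. Algebra}, 209(1):288--304, 1998.

\bibitem{AMR}
S.~Ariki, A.~Mathas, and H.~Rui.
\newblock Cyclotomic Nazarov--Wenzl algebras.
\newblock {\em Nagoya Math. J.}, 182:47--134, 2006.

\bibitem{Brauer}
R.~Brauer.
\newblock On algebras which are connected with the semisimple continuous
groups.
\newblock {\em Ann. of Math. (2)}, 38(4):857--872, 1937.

\bibitem{BK}
J.~Brundan and A.~Kleshchev.
\newblock Schur--Weyl duality for higher levels.
\newblock {\em Selecta Math. (N.S.)}, 14(1):1--57, 2008.

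\bibitem{DRV}
Z.~Daugherty, A.~Ram, and R.~Virk.
\newblock Affine and degenerate affine BMW algebras: actions on tensor space.
\newblock {\em Selecta Math. (N.S.)}, 19(2):611--653, 2013.

\bibitem{ESosp}
M.~Ehrig and C.~Stroppel.
\newblock Schur--Weyl duality for the Brauer algebra and the ortho-symplectic
Lie superalgebra.
\newblock {\em Math. Z.}, 284:595--613, 2016. arXiv:1412.7853.

\bibitem{ES}
M.~Ehrig and C.~Stroppel.
\newblock Nazarov--Wenzl algebras, coideal subalgebras and categorified skew
Howe duality.
\newblock {\em Adv. Math.}, 331:58--142, 2018. arXiv:1310.1972.

\bibitem{GR}
M.~Gao and H.~Rui.
\newblock Decomposition numbers of cyclotomic Brauer algebras over the complex
field, I.
\newblock With an appendix by W.~Xiao. arXiv:2502.00420, 2025.

\bibitem{Nazarov}
M.~Nazarov.
\newblock Young's orthogonal form for Brauer's centralizer algebra.
\newblock {\em J. Algebra}, 182(3):664--693, 1996.

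\bibitem{RS}
H.~Rui and L.~Song.
\newblock Affine Brauer category and parabolic category $\mathcal{O}$ in types
$B$, $C$, $D$.
\newblock {\em Math. Z.}, 293:503--550, 2019. arXiv:2307.08061.

\end{thebibliography}

\end{document}
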